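\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ell}{\mathrm L}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\ud}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Disintegration on Banach lattices]{The disintegration problem for positive isometric group representations on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact Polish group. De Jeu and Rozendaal asked whether the strongly continuous representations of $G$ as isometric lattice automorphisms of Banach lattices can be disintegrated into order indecomposable representations of the same kind. We show that this is possible on all separable Banach lattices if and only if $G$ is compact. For every non-compact $G$ it can even fail on all non-zero invariant ideals at once. For infinite discrete $G$ this happens on $\Ell^q(\Ell^p)$ for all finite $p\neq q$.

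If the fibers need not be isometric, then every strongly continuous positive representation on a separable Banach lattice has a disintegration. For order continuous norms we also prove a uniqueness theorem. The growth that must be allowed in the fibers is determined exactly. For $p<q$, the isometric representations on separable $p$-convex and $q$-concave lattices all have disintegrations with fibers bounded by a weight $w$ if and only if $1/w\in\Ell^r(G)$, where $1/r=1/p-1/q$.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Much of unitary representation theory rests on one theorem: under separability assumptions, a strongly continuous unitary representation of a locally compact group is a direct integral of irreducible ones \cite[Theorems~8.5.2 and~18.7.6]{Dixmier}. Groups also act naturally on Lebesgue, Orlicz, Lorentz and mixed norm spaces, and on spaces of continuous functions. These actions preserve a norm and a lattice ordering, and one would like to have a corresponding theorem for them. The role of irreducibility is then played by the following notion from \cite{dJW12,dJR}.

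\begin{definition}
A \emph{positive representation} of a group $G$ on a vector lattice $E$ is a homomorphism from $G$ into the lattice automorphisms of $E$. It is \emph{order indecomposable} if there are no invariant projection bands other than $\{0\}$ and $E$.
\end{definition}

In \cite[Sections~1 and~6]{dJR}, de Jeu and Rozendaal proposed the following as the guiding problem of the subject. Can a strongly continuous isometric positive representation of a locally compact group on a Banach lattice be disintegrated into order indecomposable isometric positive representations? If not, for which Banach lattices can this be done? They obtained such a disintegration for locally compact Polish groups acting on $\Ell^p$-spaces of separable probability spaces, provided that the constants are fixed. Before that, de Jeu and Wortel had found discrete decompositions for finite groups in finite dimensions \cite{dJW12} and for representations on certain sequence spaces \cite{dJW14}. Direct integrals of Banach spaces have been developed further since then; see e.g.\ \cite{FG}. For general Banach lattices, however, we know of neither a disintegration theorem nor a counterexample in the literature, and even the case of a finite group is listed as open in \cite{dJR}.

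In the present paper we answer the question for locally compact Polish groups $G$ and separable Banach lattices, which are the separability hypotheses of the unitary theorem. Some care is needed with the word `disintegration'. Already for a group of order two acting on $\R^4$, the norm of a vector need not be a function of the norms of its components (Remark~\ref{rem:definition}). We therefore ask for an equivariant lattice embedding, dense in almost every fiber, into the space of all measurable sections of a family of order indecomposable representations. The disintegration is \emph{solid} if the image is an ideal; see Definition~\ref{def:disintegration}. The answer then comes in two main steps.

The first step is a general disintegration theorem. By Theorem~\ref{thm:existence}, \emph{every} strongly continuous positive representation on a separable Banach lattice has a disintegration, and it has a solid one if the norm is order continuous. The fibers of an isometric representation are in general not isometric, and Theorem~\ref{thm:sharp} determines exactly how much is lost. Let $1\leq p<q\leq\infty$, and let $w$ be a weight on $G$. Then the isometric positive representations on separable $p$-convex and $q$-concave lattices all have disintegrations with $\norm{\rho_\omega(g)}\leq w(g)$ if and only if
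\begin{equation}\label{eq:condition}
\int_G w(g)^{-r}\,\ud g<\infty,\qquad\text{where }\frac1r=\frac1p-\frac1q.
\end{equation}
For $p=1$ and $q=\infty$ there is no restriction on the lattice. Taking $w=1$, we find that \emph{the question of de Jeu and Rozendaal has an affirmative answer precisely for the compact groups} (Corollary~\ref{cor:compact}). As to suitable classes of lattices, Corollary~\ref{cor:classes} shows the following for non-compact $G$. A class that is stable under the usual constructions, and for which the answer is affirmative, consists of abstract $\Ell^p$-spaces for a single $p$, or else of AM-spaces.

The counterexample in the first step is elementary. It has perfectly good isometric constituents, and the trouble is only that some vectors are too large to lie in them. One could therefore still hope for an isometric disintegration of a dense invariant ideal. The second step rules this out. For every non-compact $G$, Theorem~\ref{thm:total} gives an isometric positive representation on a separable order continuous Banach lattice in which \emph{no} non-zero invariant ideal, closed or not, has a disintegration with uniformly bounded fibers. The reason is that its constituents carry no invariant lattice norm at all. For infinite discrete groups, Theorem~\ref{thm:mixed} produces such representations on $\Ell^q([0,1];\Ell^p[0,1])$ for all finite $p\neq q$, and shows that the threshold \eqref{eq:condition} cannot be lowered by passing to ideals. This failure thus occurs for a single lattice isometry of a uniformly convex space, with $p$ and $q$ as close to $2$ as one likes.

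Uniqueness was left aside in \cite{dJR}. We prove in Theorem~\ref{thm:uniqueness} that, for order continuous norms, any two solid disintegrations have the same base, and the same fibers up to an ordered version of Naimark equivalence.

Several of the tools are borrowed. The direct integrals are those of \cite{HLR}, as extended in \cite{dJR}. Section~\ref{subsec:representation} follows the pattern of \cite[Section~4]{dJR}, with the ergodic decomposition of quasi-invariant measures \cite{GS} in place of that of invariant ones. Proposition~\ref{prop:density} is a change of density in the tradition of Maurey \cite{Maurey} and Weis \cite{Weis}. Integrable reciprocals of weights were used to control the fibers of unitary direct integrals by Bernstein \cite{Bernstein}, following Gelfand and Kostyuchenko. The actions in Section~\ref{sec:ideals} are randomized versions of the $(C,F)$-actions of del Junco \cite{dJ} and Danilenko \cite{Danilenko}; see also \cite{DV}.

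The paper is arranged as follows.

Section~\ref{sec:prelim} fixes notation and records two facts on weights.

In Section~\ref{sec:direct} we define disintegrations and prove the uniqueness theorem.

Section~\ref{sec:existence} contains the first main step. The necessity of \eqref{eq:condition} comes from a worked example.

Section~\ref{sec:ideals} contains the second main step, and Section~\ref{sec:perspective} lists some questions that remain.

\medskip
\emph{Reading guide.} Sections~\ref{subsec:uniqueness}, \ref{sec:existence} and~\ref{sec:ideals} are independent of each other. Each can be read directly after Section~\ref{subsec:definition}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

Throughout, $G$ is a locally compact Polish group with identity $e$, and $\Gamma$ is a fixed countable dense subgroup. Left Haar measure is denoted by $\lambda$ or $\ud g$, and it is counting measure if $G$ is discrete. The modular function is given by $\lambda(Ag)=\Delta(g)\lambda(A)$.

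Vector lattices are real, and representation spaces are non-zero. Ideals are order ideals and need not be closed. We write $\Ell^0(X,\mu)$ for the vector lattice of classes of real measurable functions. A band projection is \emph{invariant} if it commutes with the representation under consideration. Representations on Banach lattices are always understood to be strongly continuous.

For Banach lattices we refer to \cite{LT}. A Banach lattice is \emph{$p$-convex}, respectively \emph{$q$-concave}, if there is a constant $M$ such that
\[
\Big\|\Big(\sum|f_i|^p\Big)^{1/p}\Big\|\leq M\Big(\sum\norm{f_i}^p\Big)^{1/p},
\quad\text{respectively}\quad
\Big(\sum\norm{f_i}^q\Big)^{1/q}\leq M\Big\|\Big(\sum|f_i|^q\Big)^{1/q}\Big\|,
\]
for all finite families $(f_i)$. Every Banach lattice is $1$-convex and $\infty$-concave. If it is $q$-concave for some $q<\infty$, then its norm is order continuous.

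\subsection{Preliminaries on weights}

A \emph{weight} is a continuous function $w\colon G\to[1,\infty)$ such that $w(gh)\leq w(g)w(h)$ and $w(g^{-1})=w(g)$ for all $g,h\in G$.

\begin{lemma}\label{lem:net}
Let $U$ be a compact symmetric neighbourhood of $e$. There is a countable family $(g_j)$ in $G$, containing $e$, such that the sets $g_jU$ are pairwise disjoint and the sets $g_jU^2$ cover $G$. If $w$ is a weight and $0<r<\infty$, then $\sum_jw(g_j)^{-r}<\infty$ if and only if $\int_Gw^{-r}\,\ud\lambda<\infty$.
\end{lemma}

\begin{proof}
Take a maximal family containing $e$ for which the $g_jU$ are disjoint. With $c=\max_{U^2}w$, we have $c^{-1}w(g_j)\leq w\leq c\,w(g_j)$ on $g_jU^2$, and the last statement follows.
\end{proof}

The next facts are known; for the second, compare \cite{HP}.

\begin{lemma}\label{lem:weights}
For every representation $\rho$ of $G$ on a Banach lattice there is a weight $v$ with $\norm{\rho(g)}\leq v(g)$ for all $g$. There is also a weight $w$ on $G$ with $\int_Gw^{-1}\,\ud\lambda<\infty$.
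\end{lemma}

\begin{proof}
Every locally bounded, symmetric and submultiplicative Borel function $v_0\geq1$ is dominated by a weight. Indeed, let $0\leq k\in\Cc(G)$ have integral one. Then $v_1=k*v_0$ is continuous and $c^{-1}v_0\leq v_1\leq c\,v_0$ for some $c\geq1$, so that $g\mapsto c^3\max(v_1(g),v_1(g^{-1}))$ will do. For the first statement, take $v_0(g)=\max(\norm{\rho(g)},\norm{\rho(g^{-1})})$.

For the second, let $Q_1,Q_2,\dots$ be compact symmetric sets whose interiors cover $G$. Let $U$ be a compact neighbourhood of $e$, and cover $UQ_i$ by $n_i\geq 1$ left translates of $U$. Then $\lambda(Q_{i_1}\cdots Q_{i_k})\leq n_{i_1}\cdots n_{i_k}\lambda(U)$. Let $v_0(g)$ be the minimum of $\prod_l4^{i_l}n_{i_l}$ over all non-empty words with $g\in Q_{i_1}\cdots Q_{i_k}$. This function is as above, and $\int v_0^{-1}\,\ud\lambda\leq\lambda(U)\sum_{k\geq1}(\sum_i4^{-i})^k<\infty$.
\end{proof}

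\section{Direct integrals and disintegrations}\label{sec:direct}

\subsection{Disintegrations}\label{subsec:definition}

We recall the formalism of \cite[Section~3.1]{dJR}. Let $(\Omega,\nu)$ be a $\sigma$-finite measure space. Let $V$ be a vector lattice with lattice semi-norms $\norm{\cdot}_\omega$ such that $\omega\mapsto\norm{x}_\omega$ is measurable for all $x\in V$. The associated completions $B_\omega$ form a \emph{measurable family of Banach lattices}. A section is \emph{simple} if it has the form $\omega\mapsto\sum_{k=1}^n\ind_{A_k}(\omega)x_k$ with $A_k$ measurable and $x_k\in V$, and \emph{measurable} if it is a pointwise limit of simple sections. Modulo null sets, the measurable sections form a vector lattice $\int_\Omega^\oplus B_\omega\,\ud\nu(\omega)$. Since $\nu$ is $\sigma$-finite, a diagonal argument for convergence in measure shows that this space is closed under almost everywhere limits. The sections whose norm function lies in $\Ell^p(\nu)$ form an ideal, the \emph{$\Ell^p$-direct integral}. For $p<\infty$, the $p$-integrable simple sections are dense in it \cite[Lemma~3.1]{dJR}.

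\begin{definition}\label{def:disintegration}
Let $\rho$ be a positive representation of $G$ on a vector lattice $E$. A \emph{disintegration} of $\rho$ (or of $E$) consists of a measurable family of non-zero Banach lattices $B_\omega$ over a $\sigma$-finite space $(\Omega,\nu)$, strongly continuous order indecomposable positive representations $\rho_\omega$ on $B_\omega$, and an injective lattice homomorphism
\[
S\colon E\to\int_\Omega^\oplus B_\omega\,\ud\nu(\omega),\qquad f\mapsto(f_\omega)_{\omega\in\Omega},
\]
with the following properties:
\begin{enumerate}
\item for all $g\in G$ and $f\in E$, we have $(\rho(g)f)_\omega=\rho_\omega(g)f_\omega$ almost everywhere;
\item there is a countable set $D\subseteq E$ such that $\{f_\omega:f\in D\}$ is dense in $B_\omega$ for almost all $\omega$.
\end{enumerate}
It is \emph{solid} if $S(E)$ is an ideal, and \emph{isometric} if the $\rho_\omega$ are isometric. It has \emph{growth $O(w)$}, for a weight $w$, if
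\begin{equation}\label{eq:growth}
N(\omega):=\sup_{g\in G}\norm{\rho_\omega(g)}/w(g)<\infty
\end{equation}
almost everywhere. It is \emph{bounded} if it has growth $O(1)$.
\end{definition}

The set $D$ can always be enlarged to a countable $\Gamma$-invariant vector sublattice over $\Q$. Outside one null set, $f\mapsto f_\omega$ is then a $\Gamma$-equivariant $\Q$-linear lattice homomorphism on $D$. We use this without further comment. In particular, $N$ is almost everywhere the supremum of countably many quotients $\norm{(\rho(\gamma)f)_\omega}/(w(\gamma)\norm{f_\omega})$, so we may treat it as a measurable function.

\begin{remark}\label{rem:definition}\quad
\begin{enumerate}
\item The disintegrations in \cite[Theorems~4.9 and~5.15]{dJR} are solid and isometric. More generally, K\"othe direct integrals of order indecomposable representations, as proposed in \cite[Section~3.4]{dJR}, give solid disintegrations, provided that countably many measurable sections are dense in the fibers. This proviso is the usual one from the unitary theory. Our negative results therefore apply to these stricter notions.
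\item One cannot require in general that $\norm f$ be determined by the function $\omega\mapsto\norm{f_\omega}$. Give $\R^4$ the norm $\max(|x_1|+|x_3|,|x_2|+|x_4|)$, and let $\Z/2\Z$ act by $(x_1,x_2,x_3,x_4)\mapsto(x_2,x_1,x_4,x_3)$. The order indecomposable summands are given by the first two and the last two coordinates. The vectors $(1,0,1,0)$ and $(1,0,0,1)$ have norms $2$ and $1$, although no invariant norms on the summands distinguish their components.
\end{enumerate}
\end{remark}

The first part of the next lemma says that a disintegration diagonalizes all invariant band projections.

\begin{lemma}\label{lem:diagonal}
Let a disintegration of $E$ be given.
\begin{enumerate}
\item For every invariant band projection $P$ there is a measurable set $\widehat P\subseteq\Omega$, unique modulo null sets, such that $S(Pf)=\ind_{\widehat P}Sf$ for all $f\in E$. The map $P\mapsto\widehat P$ is an injective Boolean homomorphism into the measure algebra of $\nu$. It is surjective if the disintegration is solid.
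\item If $E$ is a Banach lattice and $\norm{f_n}\to0$, then $\norm{(f_n)_\omega}\to0$ almost everywhere along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $PD\subseteq D$. Let $B_\omega^1$ and $B_\omega^2$ be the closures of the images of $PD$ and $(I-P)D$ in $B_\omega$. For almost all $\omega$, these are mutually disjoint closed subspaces. Their sum is dense. It is also closed, because $\norm{b_i}\leq\norm{b_1+b_2}$ for disjoint $b_1,b_2$. Hence they are complementary projection bands. They are invariant under $\Gamma$, and therefore under $G$, so exactly one of them is zero. Put $\widehat P=\{\omega:B_\omega^2=0\}$. For arbitrary $f\in E$, the vector $(Pf)_\omega$ is almost everywhere disjoint from $B^2_\omega$, and $((I-P)f)_\omega$ is almost everywhere disjoint from $B^1_\omega$. Thus $S(Pf)=\ind_{\widehat P}Sf$.

This identity determines $\widehat P$, since $D$ is dense in the non-zero fibers. It also shows that $P\mapsto\widehat P$ is an injective Boolean homomorphism. If $S(E)$ is an ideal and $A$ is measurable, then $P=S^{-1}\ind_AS$ is an invariant band projection with $\widehat P=A$.

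(2) Choose a subsequence for which $h=\sum_kk|f_{n_k}|$ converges in $E$. Then $k\norm{(f_{n_k})_\omega}\leq\norm{h_\omega}$ almost everywhere.
\end{proof}

\subsection{Uniqueness}\label{subsec:uniqueness}

We call positive representations on Banach lattices $B$ and $B'$ \emph{order Naimark equivalent} if there is an equivariant lattice isomorphism, with closed graph, from a dense invariant ideal of $B$ onto a dense invariant ideal of $B'$. Fibers cannot be unique up to isomorphism: for each finite $p$, the inclusion $\ell^1(\Z)\subseteq\ell^p(\Z)$ is a solid disintegration of the shift over a point.

\begin{theorem}\label{thm:uniqueness}
Let $\rho$ be a positive representation of $G$ on a separable Banach lattice $E$ with order continuous norm. Let $f\mapsto(f_\omega)$ and $f\mapsto(f'_{\omega'})$ be solid disintegrations over standard $\sigma$-finite spaces $(\Omega,\nu)$ and $(\Omega',\nu')$. Then there is a measure class preserving Borel isomorphism $\theta$ between conull subsets of $\Omega$ and $\Omega'$ such that $\rho_\omega$ and $\rho'_{\theta(\omega)}$ are order Naimark equivalent for almost all $\omega$. For each $f\in E$, the equivalence sends $f_\omega$ to $f'_{\theta(\omega)}$ for almost all $\omega$.
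\end{theorem}

\begin{proof}
By Lemma~\ref{lem:diagonal}, both measure algebras are isomorphic to the algebra of invariant band projections. Isomorphisms of measure algebras of standard spaces come from point maps. We may therefore assume that $(\Omega,\nu)=(\Omega',\nu')$, and that $\widehat P$ is the same for both embeddings $S$ and $S'$. Choose one norm dense set $D$ that serves for both.

Fix $u\in D^+$, and put
\[
\varepsilon_n(\omega)=\sup\{\norm{f_\omega}:f\in D\cap[0,u],\ \norm{f'_\omega}\leq2^{-n}\}.
\]
We claim that $\varepsilon_n\downarrow0$ almost everywhere. For each $n$, partition $\Omega$ into countably many sets $\widehat P_i$, on each of which a single $f_i\in D\cap[0,u]$ satisfies $\norm{(f_i)'_\omega}\leq2^{-n}$ and $\norm{(f_i)_\omega}\geq\varepsilon_n(\omega)/2$. Since $E$ is Dedekind complete, $h_n=\sup_iP_if_i$ exists in $[0,u]$. As $P_ih_n=P_if_i$, we have, almost everywhere,
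\[
\norm{(h_n)'_\omega}\leq2^{-n}\quad\text{and}\quad\norm{(h_n)_\omega}\geq\varepsilon_n(\omega)/2.
\]
By solidity there are $v_n\in E$ with $S'v_n=S'u\wedge\sum_{m\geq n}S'h_m$. These decrease and dominate the $h_n$. Their infimum is zero, because $\norm{(v_n)'_\omega}\leq2^{1-n}$. Order continuity gives $\norm{h_n}\to0$, and the claim follows from Lemma~\ref{lem:diagonal}(2).

By symmetry, the following holds for almost all $\omega$.
\begin{itemize}
\item[$(*)$] If $u\in D^+$ and $f_k\in D\cap[0,u]$, then the sequence $(f_k)_\omega$ is a null sequence, respectively a Cauchy sequence, if and only if $(f_k)'_\omega$ is.
\end{itemize}
For Cauchy sequences, apply the claim to $|f_k-f_l|$. Fix such an $\omega$, and let $Z$ be the closure of $\{(f_\omega,f'_\omega):f\in D\}$ in $B_\omega\oplus B'_\omega$. This is a closed sublattice that is invariant under $\Gamma$, and hence under $G$. We show that the first coordinate projection $\pi\colon Z\to B_\omega$ is injective and that its dense range is an ideal. The same then holds for the second projection, so that $Z$ is the graph of an order Naimark equivalence.

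Let $(0,b')\in Z$ be the limit of the images of $f_k\in D$. Applying $(*)$ to $|f_k|\wedge u$, we obtain $|b'|\wedge u'_\omega=0$ for all $u\in D^+$. Hence $b'=0$.

Now let $z\in Z^+$ and $0\leq b\leq\pi z$. For $u\in D^+$, the vector $b\wedge u_\omega$ is a limit of vectors $(f_k)_\omega$ with $f_k\in D\cap[0,u]$, so it lies in $\pi Z$ by $(*)$. Choose $u_k\in D^+$ whose images $z_k\in Z$ tend to $z$, and $y_k\in Z$ with $\pi y_k=b\wedge\pi z_k$. Since $\pi$ is an injective lattice homomorphism, $|y_k-y_l|\leq|z_k-z_l|$. Thus $(y_k)$ converges in $Z$, and $\pi$ maps its limit to $b$.

The final statement follows from the norm density of $D$ and Lemma~\ref{lem:diagonal}(2).
\end{proof}

\section{Disintegration: existence and growth}\label{sec:existence}

In this section $1\leq p<q\leq\infty$ and $1/r=1/p-1/q$. We first move a given representation into an $\Ell^p$-space, at the cost of a factor $w$ in the operator norms, and then disintegrate it there.

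\subsection{Changing the norm}

We use the $p$-concavification $E_{(p)}$ of a $p$-convex Banach lattice $E$; see \cite[Section~1.d]{LT}. It is the ordered set $E$, with the element $f$ now written as $f^p$. Its linear structure is defined through the homogeneous functional calculus so as to agree with this notation, powers being signed powers. It is a Banach lattice under the norm
\[
\norm{f^p}=\inf\Big\{\sum\norm{f_i}^p:|f|^p=\sum|f_i|^p\Big\},
\]
which is equivalent to $\norm f^p$. If $E$ is $q$-concave, then $E_{(p)}$ is $q/p$-concave. The conjugate exponent of $q/p$ is $r/p$, so the dual $E_{(p)}^*$ is then $r/p$-convex \cite[Proposition~1.d.4]{LT}.

The scalar inequality $|s^p-t^p|\leq p|s-t|(|s|\vee|t|)^{p-1}$ and \cite[Proposition~1.d.2]{LT} show that $f\mapsto f^p$ is continuous. Lattice automorphisms commute with the functional calculus. Hence a positive representation $\rho$ on $E$ induces a strongly continuous one on $E_{(p)}$, with operator norms at most $\norm{\rho(g)}^p$.

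\begin{proposition}\label{prop:density}
Let $\rho$ be a positive representation of $G$ on a separable $p$-convex and $q$-concave Banach lattice $E$. Let $v$ and $w$ be weights such that $\norm{\rho(g)}\leq v(g)$ and $\int_Gw^{-r}\,\ud\lambda<\infty$. Then $E$ embeds continuously as a dense sublattice of a separable $\Ell^p$-space $L$, and $\rho$ extends to a positive representation on $L$ with $\norm{\rho(g)}_{L\to L}\leq v(g)w(g)$. If $E$ has order continuous norm, then it is an ideal of $L$.
\end{proposition}

\begin{proof}
Let $G$ act on $E_{(p)}^*$ by $(g\cdot\phi)(f^p)=\phi((\rho(g^{-1})f)^p)$, so that $\norm{g\cdot\phi}\leq v(g)^p\norm\phi$. For $k\in\Cc(G)$, let $k\cdot\phi$ be the weak$^*$ integral $\int_Gk(g)\,g\cdot\phi\,\ud g$. Since $E_{(p)}$ is separable, it has a strictly positive functional $\phi_0$. Fix a non-zero $k\geq0$ in $\Cc(G)$, and put $\phi=k\cdot\phi_0$. This functional is again strictly positive.

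Let $U$ and $(g_j)$ be as in Lemma~\ref{lem:net}. Choose $k'\in\Cc(G)$ that dominates all left translates of $k$ by elements of $U^2$, and put $\phi'=k'\cdot\phi_0$. Then $t\cdot\phi\leq\phi'$ for $t\in U^2$. Write $W=vw$. By the $r/p$-convexity of $E_{(p)}^*$, there is a constant $M$ such that, for all $n$,
\[
\Big\|\sup_{j\leq n}W(g_j)^{-p}\,g_j\cdot\phi'\Big\|\leq M\norm{\phi'}\Big(\sum_jw(g_j)^{-r}\Big)^{p/r}<\infty .
\]
Norm bounded increasing sequences in a dual Banach lattice have suprema, so the functionals $W(g_j)^{-p}g_j\cdot\phi'$ have a common upper bound. If $g\in g_jU^2$, then
\[
W(g)^{-p}\,g\cdot\phi\leq\big(\max\nolimits_{U^2}W\big)^p\,W(g_j)^{-p}\,g_j\cdot\phi'.
\]
Consequently
\[
\psi=\sup_{g\in G}W(g)^{-p}\,g\cdot\phi
\]
exists in the Dedekind complete lattice $E^*_{(p)}$. It is strictly positive, and the submultiplicativity of $W$ gives $h\cdot\psi\leq W(h)^p\psi$ for all $h\in G$.

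Put $\norm f_0=\psi(|f|^p)^{1/p}$ for $f\in E$. This is a continuous lattice norm. The triangle inequality follows as usual from $(|f|+|f'|)^p\leq\alpha^{1-p}|f|^p+(1-\alpha)^{1-p}|f'|^p$ for $0<\alpha<1$. The $p$-th power of this norm is additive on disjoint vectors, and $\norm{\rho(h)f}_0\leq W(h)\norm f_0$. By Kakutani's theorem \cite[Theorem~1.b.2]{LT}, the completion $L$ is a separable $\Ell^p$-space. The representation extends to $L$, and the extension is strongly continuous by density and local boundedness.

For $f\in E^+$, the order interval $[0,f]$ of $E$ is dense in that of $L$. If $E$ has order continuous norm, then the former interval is weakly compact \cite[Theorem~1.b.16]{LT}, and hence closed in $L$. The two intervals then coincide.
\end{proof}

\subsection{Disintegrating the representation}\label{subsec:representation}

We need the ergodic decomposition of quasi-invariant measures, but only for countable groups; see \cite{GS}.

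\begin{theorem}\label{thm:ergodic}
Let a countable group $\Gamma$ act by non-singular Borel automorphisms on a standard probability space $(X,\mu)$, and fix Borel versions $R_\gamma$ of $\ud\gamma_*\mu/\ud\mu$. Then there are a standard probability space $(\Omega,\nu)$, a Borel map $\beta\colon X\to\Omega$, and a Borel family of probability measures $\mu_\omega$ on $X$, such that $\mu=\int_\Omega\mu_\omega\,\ud\nu(\omega)$ and, for almost all $\omega$:
\begin{enumerate}
\item $\mu_\omega(\beta^{-1}(\{\omega\}))=1$;
\item $\mu_\omega$ is quasi-invariant and ergodic, and $\ud\gamma_*\mu_\omega/\ud\mu_\omega=R_\gamma$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:Lp}
Let $\rho$ be a positive representation of $G$ on a separable $\Ell^p$-space $L$, and let $W$ be a weight with $\norm{\rho(g)}\leq W(g)$. Then $\rho$ has a solid disintegration over a standard probability space, whose fibers are $\Ell^p$-spaces with $\norm{\rho_\omega(g)}\leq W(g)$. Every countable dense subset of $L$ is dense in almost all fibers.
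\end{lemma}

\begin{proof}
Write $L=\Ell^p(X,\mu)$ for a standard probability space. Lattice automorphisms of $L$ are weighted composition operators. Since $\Gamma$ is countable, there are a non-singular Borel action of $\Gamma$ on $X$ and Borel functions $a_\gamma>0$ such that $\rho(\gamma)f=a_\gamma\cdot(f\circ\gamma^{-1})$. The group law and the norm bound amount to the almost everywhere relations
\[
a_{\gamma\gamma'}=a_\gamma\cdot(a_{\gamma'}\circ\gamma^{-1})\quad\text{and}\quad a_\gamma^p\leq W(\gamma)^pR_\gamma .
\]
Apply Theorem~\ref{thm:ergodic}. These countably many relations also hold $\mu_\omega$-almost everywhere for almost all $\omega$. The same formula therefore defines a positive representation $\rho_\omega$ of the abstract group $\Gamma$ on $B_\omega=\Ell^p(X,\mu_\omega)$, with $\norm{\rho_\omega(\gamma)}\leq W(\gamma)$. It is order indecomposable, because $\mu_\omega$ is ergodic.

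The $B_\omega$ form a measurable family, with the Borel simple functions as the space $V$. For $f\in L$, let $f_\omega$ be the class in $B_\omega$ of a Borel representative of $f$. As in \cite[Section~4.2]{dJR}, the identity $\mu=\int\mu_\omega\,\ud\nu(\omega)$ shows that this gives an isometric lattice homomorphism $S$ into the $\Ell^p$-direct integral. It is onto, since $\ind_ASf=S(\ind_{\beta^{-1}(A)}f)$ and the simple sections are dense. One countable set of simple functions is dense in all $B_\omega$. Each of its members is almost everywhere the fiberwise limit of a sequence from any given dense subset of $L$. This proves the last statement of the lemma.

It remains to pass from $\Gamma$ to $G$. For $k\in\Cc(G)$, put $\rho(k)f=\int_Gk(g)\rho(g)f\,\ud g$. Let $U$ be a compact neighbourhood of $e$, and let $0\leq k'\in\Cc(G)$ be at least $1$ on $U\operatorname{supp}k$. Then
\[
|\rho(\gamma)\rho(k)f-\rho(k)f|\leq\norm{k(\gamma^{-1}\,\cdot\,)-k}_\infty\,\rho(k')|f|\qquad(\gamma\in\Gamma\cap U).
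\]
Countably many vectors $\rho(k)f$ are dense in $L$, and hence in almost all fibers, and the corresponding inequalities pass to almost all fibers. For almost all $\omega$, it follows that $\rho_\omega(\gamma)\to I$ strongly as $\gamma\to e$ in $G$. Being locally bounded, $\rho_\omega$ then extends to a strongly continuous positive representation of $G$, and $\norm{\rho_\omega(g)}\leq W(g)$ by the continuity of $W$. We discard the exceptional $\omega$. Equivariance for $g\in G$ follows by taking $\gamma_n\to g$ and passing to a subsequence along which $\rho(\gamma_n)f\to\rho(g)f$ in almost all fibers.
\end{proof}

Composing the embeddings of Proposition~\ref{prop:density} and Lemma~\ref{lem:Lp} gives the following theorem. Its first statement is the case $p=1$, $q=\infty$, with the weights from Lemma~\ref{lem:weights}.

\begin{theorem}\label{thm:existence}
Every positive representation $\rho$ of $G$ on a separable Banach lattice $E$ has a disintegration over a standard probability space, which is solid if $E$ has order continuous norm.

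Suppose that $E$ is $p$-convex and $q$-concave, and that $v$ and $w$ are weights with $\norm{\rho(g)}\leq v(g)$ and $\int_Gw^{-r}\,\ud\lambda<\infty$. Then the fibers can be taken to be $\Ell^p$-spaces, with
\[
\norm{\rho_\omega(g)}\leq v(g)w(g)\qquad(g\in G,\ \omega\in\Omega),
\]
and $E$ embeds as a dense sublattice of their $\Ell^p$-direct integral.
\end{theorem}

\subsection{Worked example}

Let $E_{p,q}=\Ell^q(G;\Ell^p[0,1])$ if $q<\infty$, and let $E_{p,\infty}=\mathrm C_0(G;\Ell^p[0,1])$. This is a separable $p$-convex and $q$-concave Banach lattice, and left translation is an isometric positive representation $\rho$ on it. If $\int_Gw^{-r}\,\ud\lambda<\infty$, then H\"older's inequality embeds $E_{p,q}$ into $\Ell^p([0,1];\Ell^p(G,w^{-p}\,\ud\lambda))$. This is a disintegration over $[0,1]$ with $\norm{\rho_\omega(g)}\leq w(g)$. No other choice of base or fibers does better.

\begin{proposition}\label{prop:example}
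If $\int_Gw^{-r}\,\ud\lambda=\infty$, then $E_{p,q}$ has no disintegration of growth $O(w)$.
\end{proposition}

\begin{proof}
Let $U$ and $(g_j)_{j\geq1}$ be as in Lemma~\ref{lem:net}, so that $s_n=\sum_{j\leq n}w(g_j)^{-r}\to\infty$. Let $k\in\Cc(G)$ be supported in $U$ with $\norm k_q=1$, and put $u=k\otimes\ind_{[0,1]}$. Given $n$, divide $[0,1]$ into intervals $I_1,\dots,I_n$ of lengths $w(g_j)^{-r}/s_n$. Multiplication by $\ind_{I_j}$ is an invariant band projection $P_j$. Put
\[
f_n=\sum_{j\leq n}w(g_j)P_j\rho(g_j)u .
\]
The summands are disjointly supported in $G$, and the $j$-th one has norm $w(g_j)^{1-r/p}s_n^{-1/p}=w(g_j)^{-r/q}s_n^{-1/p}$. Hence $\norm{f_n}=s_n^{1/q-1/p}\to0$.

Suppose that there is a disintegration of growth $O(w)$. By Lemma~\ref{lem:diagonal}(1), the sets $\widehat P_1,\dots,\widehat P_n$ partition its base. Almost everywhere on $\widehat P_j$ we have $u_\omega=w(g_j)^{-1}\rho_\omega(g_j^{-1})(f_n)_\omega$. Thus $\norm{u_\omega}\leq N(\omega)\norm{(f_n)_\omega}$ almost everywhere, for all $n$. Lemma~\ref{lem:diagonal}(2) now gives $Su=0$, which contradicts the injectivity of $S$.
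\end{proof}

\subsection{The isometric case}

Theorem~\ref{thm:existence} with $v=1$ and Proposition~\ref{prop:example} together give the main result of this section.

\begin{theorem}\label{thm:sharp}
Let $G$ be a locally compact Polish group, let $w$ be a weight on $G$, let $1\leq p<q\leq\infty$, and let $1/r=1/p-1/q$. Then the following are equivalent:
\begin{enumerate}
\item $\int_Gw^{-r}\,\ud\lambda<\infty$;
\item every isometric positive representation of $G$ on a separable $p$-convex and $q$-concave Banach lattice has a disintegration with $\norm{\rho_\omega(g)}\leq w(g)$ for all $g$ and $\omega$;
\item every such representation has a disintegration of growth $O(w)$.
\end{enumerate}
\end{theorem}

For $G=\Z^d$ or $\R^d$, for instance, the weight $(1+|g|)^\alpha$ suffices precisely when $\alpha>d(1/p-1/q)$.

\begin{corollary}\label{cor:compact}
The following are equivalent:
\begin{enumerate}
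\item $G$ is compact;
\item every isometric positive representation of $G$ on a separable Banach lattice has an isometric disintegration;
\item every isometric positive representation of $G$ on a separable uniformly convex Banach lattice has a bounded disintegration.
\end{enumerate}
In that case, the fibers in \textup{(2)} can be taken to be the canonical representations on spaces $\Ell^1(G/H_\omega)$, where the $H_\omega$ are closed subgroups.
\end{corollary}

\begin{proof}
For the equivalences, take $w=1$ in Theorem~\ref{thm:sharp} and Proposition~\ref{prop:example}, and note that $E_{p,q}$ is uniformly convex for $1<p<q<\infty$.

Let $G$ be compact, and consider an isometric fiber $\Ell^1(X,\mu_\omega)$. The vector $u=\int_G\rho_\omega(g)\ind\,\ud g$ is invariant, positive and non-zero. It generates an invariant band, so $u>0$ almost everywhere. After normalizing $u$ and replacing $\mu_\omega$ by $u\mu_\omega$, the constants are fixed. By \cite[Theorem~5.14 and Proposition~2.2]{dJR}, $\rho_\omega$ then comes from an ergodic measure preserving continuous action on a compact metrizable space. For a compact group, such a measure is the invariant measure on a single orbit \cite[Remark~4.3]{dJR}.
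\end{proof}

We next ask which classes of lattices can support the isometric theorem for a non-compact group. Call a class $\mathcal C$ of Banach lattices \emph{stable} if it is closed under lattice isometries, closed sublattices, ultraproducts, and sums $(E_1\oplus\dots\oplus E_n)_Z$. Here the $E_i$ and $Z$ belong to $\mathcal C$, the lattice $Z$ is $\R^n$ with normalized unit vectors, and the norm is $\norm{(\norm{f_1},\dots,\norm{f_n})}_Z$.

We use Krivine's theorem \cite{Krivine}; see also \cite{Schep}. For an infinite dimensional Banach lattice $E$, let $s(E)$ be the supremum of the $t$ for which $E$ has an upper $t$-estimate for disjoint vectors. Let $\sigma(E)$ be the infimum of the $t$ for which it has a lower $t$-estimate. Then, for $t=s(E)$ and for $t=\sigma(E)$, and for all $n$ and $\varepsilon>0$, there are $n$ disjoint vectors in $E$ that are $(1+\varepsilon)$-equivalent to the unit vector basis of $\ell^t_n$.

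\begin{corollary}\label{cor:classes}
Let $G$ be non-compact, and let $\mathcal C$ be a stable class. Suppose that every isometric positive representation of $G$ on a separable member of $\mathcal C$ has a bounded disintegration. Then either there is one $t\in[1,\infty)$ such that all members of $\mathcal C$ are abstract $\Ell^t$-spaces, or all members are AM-spaces.
\end{corollary}

\begin{proof}
For non-zero disjoint positive vectors $x,y$ in a member of $\mathcal C$, put $a=(\norm x,\norm y)\in\R^2$. There is a unique $t\in[1,\infty]$ with $\norm{x+y}=\norm a_t$. By \cite[Section~1.b]{LT}, it suffices to show that only one such $t$ occurs.

Let $Z_1$ be the span of $x$ and $y$, and let $Z_{k+1}=(Z_k\oplus Z_k)_{Z_1}$. The vector $a^{\otimes k}$ has norm $\norm a_t^k$ in $Z_k$, whereas its $\ell^{t'}$-norm is $\norm a_{t'}^k$. A free ultraproduct $E\in\mathcal C$ of the $Z_k$ contains each of them, so $s(E)\leq t\leq\sigma(E)$.

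If two values of $t$ occur, then Krivine's theorem and another ultraproduct give $p<q$ such that $\ell^p_n,\ell^q_n\in\mathcal C$ for all $n$. Hence $\ell^q_m(\ell^p_n)\in\mathcal C$ for all $m$ and $n$. By approximation with simple functions, $E_{p,q}$ is a closed sublattice of the completion of a directed union of such lattices, and therefore of an ultraproduct of them. Thus $E_{p,q}\in\mathcal C$, which contradicts Proposition~\ref{prop:example}.
\end{proof}

\section{Disintegration: failure on all invariant ideals}\label{sec:ideals}

The bounded compactly supported functions form a dense invariant ideal of $E_{p,q}$, and this ideal does have an isometric disintegration, with fibers $\Ell^p(G)$. We now construct representations for which nothing of this kind remains. Throughout this section, $G$ is non-compact and $w$ is a weight.

The idea is to build the fibers at random. At stage $n$, each fiber receives a group element that moves a definite part of the space back onto itself and multiplies functions there by a large factor. Different fibers receive different elements. Every fiber is then expanded at every stage, while each single group element expands only a small proportion of the fibers.

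\subsection{Constructing the action}

The subgroup $\ker\Delta$ is not compact. Otherwise $G$ would be an extension of an abelian group by a compact one, hence unimodular, and then $G=\ker\Delta$ would be compact.

Let $F_0$ be a compact symmetric neighbourhood of $e$, and let $h_0=1$ on $F_0$. Suppose that $F_{n-1}$ and a finitely valued Borel function $h_{n-1}\colon F_{n-1}\to(0,\infty)$ have been defined. Writing $F=F_{n-1}$, we put
\begin{equation}\label{eq:constants}
H_n=\frac{\max h_{n-1}}{\min h_{n-1}},\qquad
b_n=\frac{(\min_F\Delta)^2}{2^nH_n\,\lambda(F^2)^2\,(\max_{F^3}w)^2},\qquad
\delta_n(c)=\sup_{g\in G}\lambda(gF\cap Fc).
\end{equation}
Note that $0<\lambda(cF\cap Fc)\leq\delta_n(c)\leq\lambda(F)$. We then choose:
\begin{enumerate}
\item a finite non-empty set $C_n\subseteq\ker\Delta\setminus\{e\}$ such that the sets $F_{n-1}c$, for $c\in\overline C_n:=C_n\cup\{e\}$, are pairwise disjoint;
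\item a probability measure $t_n$ on $C_n$ with full support;
\item a function $K_n\colon\overline C_n\to(0,\infty)$ with $K_n(e)=1$.
\end{enumerate}
These choices will be specified in Sections~\ref{subsec:general} and~\ref{subsec:mixed}. Next we take a compact symmetric set $F_n\supseteq F_{n-1}^2\overline C_n$, large enough to ensure that the interiors of the $F_n$ cover $G$. Finally, we put
\begin{equation}\label{eq:h}
h_n(xc)=K_n(c)h_{n-1}(x)\qquad(x\in F_{n-1},\ c\in\overline C_n),
\end{equation}
and $h_n=1$ on the rest of $F_n$.

Let $(\Omega,\nu)=\prod_{n\geq1}(C_n,t_n)$, and let
\[
X_n=F_n\times\{0,1\}^{\{n+1,n+2,\dots\}}\times\Omega .
\]
Give $X_n$ the product of $2^{-n}\lambda$, the fair coin measure, and $\nu$. The map
\[
X_{n-1}\to X_n,\qquad(x,y_n,y_{n+1},\dots,\omega)\mapsto(x\omega_n^{y_n},y_{n+1},\dots,\omega),
\]
is injective, and it preserves the measure because $\Delta(\omega_n)=1$. We regard these maps as inclusions. The union is a standard $\sigma$-finite measure space $(X,\mu)$. Fixing the last coordinate gives spaces $X^\omega=\bigcup_nX_n^\omega$ with measures $\mu_\omega$, and $\mu=\int\mu_\omega\,\ud\nu(\omega)$.

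For $\xi\in X_n$, let $x_n(\xi)\in F_n$ be its first coordinate. If $\xi\in X_{n-1}$ and $g\in F_{n-1}$, then $gx_n(\xi)\in F_n$. For any $g$ and $\xi$, we may thus define $g\xi$ by replacing $x_n(\xi)$ with $gx_n(\xi)$, for any $n$ such that $\xi\in X_n$ and $gx_n(\xi)\in F_n$. The result does not depend on $n$. This is a Borel action that preserves each $\mu_\omega$. By \eqref{eq:h}, the number
\[
a(g,\xi)=\frac{h_n(x_n(\xi))}{h_n(g^{-1}x_n(\xi))}
\]
is likewise the same for all $n$ for which it is defined. It satisfies $a(gg',\xi)=a(g,\xi)a(g',g^{-1}\xi)$. Hence
\[
(\rho(g)f)(\xi)=a(g,\xi)f(g^{-1}\xi)
\]
defines positive representations on $\Ell^0(X,\mu)$ and on each $\Ell^0(X^\omega,\mu_\omega)$.

\subsection{The obstruction}

In this subsection we assume that
\begin{equation}\label{eq:large}
b_n\,\delta_n(c)\max\big(K_n(c),K_n(c)^{-1}\big)\geq n\,w(c)\qquad(n\geq1,\ c\in C_n).
\end{equation}
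For a Borel set $A\subseteq X$, put $m_\omega(g,A)=\int_A\rho(g)\ind_A\,\ud\mu_\omega$.

\begin{lemma}\label{lem:unbounded}
If $\omega\in\Omega$ and $\mu_\omega(A)>0$, then $\sup_{\gamma\in\Gamma}m_\omega(\gamma,A)/w(\gamma)=\infty$.
\end{lemma}

\begin{proof}
We may assume that $A\subseteq X_m^\omega$ for some $m$. For $n>m$, write the points of $X_{n-1}^\omega$ as $(x,y_n,z)$, and let $\sigma_n$ be the map that changes the digit $y_n$. It preserves $\mu_\omega$ and $X_m^\omega$. Approximating $A$ by subsets of $X_m^\omega$ that depend on only finitely many digits, we see that $\mu_\omega(A\cap\sigma_nA)\to\mu_\omega(A)$. Put $F=F_{n-1}$, $c=\omega_n$, and
\[
A_z=\{x\in F:(x,0,z)\in A\text{ and }(x,1,z)\in A\}.
\]
Then $\mu_\omega(A\cap\sigma_nA)=2^{1-n}\int\lambda(A_z)\,\ud z$. For all large $n$ we therefore have $\int\lambda(A_z)\,\ud z\geq1$, and hence $\int\lambda(A_z)^2\,\ud z\geq1$. Fix such an $n$, and consider the continuous function
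\[
I(g)=\int\lambda(gA_z\cap A_zc)\,\ud z\qquad(g\in G).
\]
Let $\xi=(x,z)\in X_n^\omega$ with $x\in gA_z\cap A_zc$. Then both $\xi$ and $g^{-1}\xi$ lie in $A$, and
\[
H_n^{-1}K_n(c)\leq a(g,\xi)=a(g^{-1},g^{-1}\xi)^{-1}\leq H_nK_n(c).
\]
These points $\xi$ form a set of measure $2^{-n}I(g)$. It follows that
\begin{equation}\label{eq:lower}
m_\omega(g^{\pm1},A)\geq2^{-n}H_n^{-1}K_n(c)^{\pm1}I(g).
\end{equation}

To estimate $I$, let $\theta=\min_F\Delta$. For $x\in F$, the set $\{k:kx\in A_z\}=A_zx^{-1}$ lies in $F^2$ and has measure at least $\theta\lambda(A_z)$. In other words,
\[
\theta\lambda(A_z)\ind_F\leq\int_{F^2}\ind_{k^{-1}A_z}\,\ud k .
\]
Translate one copy of this inequality on the left by $g_0\in G$, and another on the right by $c$. Multiplying the two, and integrating over $G$ and over $z$, we obtain
\[
\theta^2\lambda(g_0F\cap Fc)\leq\int_{F^2}\int_{F^2}I(lg_0k^{-1})\,\ud k\,\ud l .
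\]
The left hand side vanishes unless $g_0\in FcF$. Hence the supremum of $I$ over $F^3cF^3$ is at least $\theta^2\lambda(F^2)^{-2}\delta_n(c)$. On this set, $w\leq(\max_{F^3}w)^2w(c)$. Since $I/w$ is continuous, its suprema over $\Gamma$ and over $G$ agree. Now \eqref{eq:lower}, \eqref{eq:constants} and \eqref{eq:large} give
\[
\sup_{\gamma\in\Gamma}\frac{m_\omega(\gamma,A)}{w(\gamma)}\geq\frac{b_n\delta_n(c)\max(K_n(c),K_n(c)^{-1})}{w(c)}\geq n .\qedhere
\]
\end{proof}

The next lemma is a form of the classical fact that a normed function space has a non-trivial associate space \cite[Chapter~15]{Zaanen}. We include the proof, since we cannot assume completeness or any continuity of the norm.

\begin{lemma}\label{lem:associate}
Let $J$ be an ideal of a space $\Ell^0(\mu)$, with a lattice norm. Suppose that $0<\mu(A_0)<\infty$ and $\ind_{A_0}\in J$. Then there are a non-null set $A\subseteq A_0$ and a constant $M$ such that $\int_A|f|\,\ud\mu\leq M\norm f$ for all $f\in J$.
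\end{lemma}

\begin{proof}
Let $Q=\{f\in\Ell^\infty(A_0):f\geq0,\ \norm f\leq1\}$. Suppose that $n\ind_{A_0}$ lies in the $\Ell^2$-closure of $Q$ for every $n$. Then there are $f_n\in Q$ with $f_n\geq n/2$ on $A_0$ outside a set of measure at most $2^{-n-1}\mu(A_0)$. The complement $A'$ in $A_0$ of the union of these sets is non-null, and $\norm{\ind_{A'}}\leq2/n$ for all $n$. This is impossible.

By the Hahn--Banach theorem, there are therefore $n$ and $\phi\in\Ell^2(A_0)$ with $0\leq\sup_{f\in Q}\int f\phi\,\ud\mu<n\int\phi\,\ud\mu$. For some $\varepsilon>0$, the set $A=\{\phi>\varepsilon\}$ is non-null. If $f\in Q$, then $f\ind_A\in Q$, so that $\varepsilon\int_Af\,\ud\mu\leq n\int\phi\,\ud\mu$. Truncation and monotone convergence finish the proof.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If \eqref{eq:large} holds, then no non-zero invariant ideal of $\Ell^0(X,\mu)$ has a disintegration of growth $O(w)$.
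\end{proposition}

\begin{proof}
Suppose that an invariant ideal $J\neq0$ has one, over $(\Omega',\nu')$, with $N$ as in \eqref{eq:growth}. Choose $u=\ind_{A_0}\in J$ with $0<\mu(A_0)<\infty$. After replacing $\nu'$ by an equivalent measure, we may assume that $\Lambda=\int N(\omega')\norm{u_{\omega'}}\,\ud\nu'(\omega')$ is finite. Put $\norm f_1=\int\norm{f_{\omega'}}\,\ud\nu'(\omega')$. This is a lattice norm on the ideal $J_1$ of all $f\in J$ for which it is finite.

Let $\gamma_1,\dots,\gamma_k\in\Gamma$, and let $\Omega_1,\dots,\Omega_k$ be a Borel partition of $\Omega$. Restriction to the part of $X$ over $\Omega_j$ is an invariant band projection $P_j$ on $J$. Put
\[
f=\sum_jw(\gamma_j)^{-1}P_j\rho(\gamma_j)u.
\]
By Lemma~\ref{lem:diagonal}(1), the sets $\widehat P_j$ partition $\Omega'$. Hence $\norm{f_{\omega'}}\leq N(\omega')\norm{u_{\omega'}}$ almost everywhere, and $\norm f_1\leq\Lambda$.

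In particular $u\in J_1$. Let $A\subseteq A_0$ and $M$ be as in Lemma~\ref{lem:associate} for $J_1$. For all $\gamma_j$ and $\Omega_j$ as above, we obtain
\[
\sum_j\int_{\Omega_j}\frac{m_\omega(\gamma_j,A)}{w(\gamma_j)}\,\ud\nu(\omega)\leq\int_Af\,\ud\mu\leq M\Lambda .
\]
Choose the partition according to which of the $k$ integrands is largest, and let $\{\gamma_1,\dots,\gamma_k\}$ increase to $\Gamma$. It follows that $\sup_\gamma m_\omega(\gamma,A)/w(\gamma)$ is $\nu$-integrable. But $\mu_\omega(A)>0$ for a non-null set of $\omega$, and this contradicts Lemma~\ref{lem:unbounded}.
\end{proof}

\begin{remark}
The measures $\mu_\omega$ are ergodic. Indeed, the trace of an invariant set on $X_n^\omega$ is essentially independent of the coordinate in $F_n$. Its trace on $X_0^\omega$ is thus a tail event for the digits, and the $\Gamma$-translates of $X_0^\omega$ cover $X^\omega$. The spaces $\Ell^0(X^\omega,\mu_\omega)$ are therefore the order indecomposable constituents of $\Ell^0(X,\mu)$. By Lemmas~\ref{lem:unbounded} and~\ref{lem:associate}, no non-zero invariant ideal of any of them has a lattice norm for which $\norm{\rho(g)}=O(w(g))$.
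\end{remark}

It remains to make choices for which \eqref{eq:large} holds, while some ideal of $\Ell^0(X,\mu)$ does have a good invariant norm.

\subsection{Arbitrary non-compact groups}\label{subsec:general}

\begin{theorem}\label{thm:total}
Let $G$ be a non-compact locally compact Polish group. Then $G$ has a strongly continuous isometric positive representation on a separable Banach lattice $E$ with order continuous norm, such that no non-zero invariant ideal of $E$ has a bounded disintegration.
\end{theorem}

\begin{proof}
Take $w=1$. At stage $n$, write $F=F_{n-1}$. Since $\ker\Delta$ is closed and not compact, we can choose $C_n$ such that the sets $FcF$, for $c\in\overline C_n$, are pairwise disjoint, and such that
\begin{equation}\label{eq:cardinality}
\#C_n\geq H_n\big(n/b_n+b_n\lambda(F)^2\big).
\end{equation}
Let $t_n$ be uniform, and put $K_n(c)=n/(b_n\delta_n(c))$ for $c\in C_n$. Then \eqref{eq:large} holds.

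Let $u=\ind_{X_0}$ and $m(g)=\int_{X_0}\rho(g)u\,\ud\mu$. We claim that $m$ is bounded and vanishes at infinity. Suppose that $\xi$ and $\xi'=g^{-1}\xi$ both lie in $X_0^\omega$. Their digit sequences $y$ and $y'$ agree eventually. Let $n$ be the last place where they differ, with $n=0$ if there is none. Cancelling common right factors gives $x_n(\xi)=gx_n(\xi')$. There are three cases.
\begin{itemize}
\item If $n=0$, then $x_0(\xi)\in F_0\cap gF_0$ and $a(g,\xi)=1$.
\item If $(y_n,y'_n)=(1,0)$, then $x_n(\xi)\in gF_{n-1}\cap F_{n-1}\omega_n$ and $a(g,\xi)\leq H_nK_n(\omega_n)$.
\item If $(y_n,y'_n)=(0,1)$, then $x_n(\xi)\in F_{n-1}\cap gF_{n-1}\omega_n$ and $a(g,\xi)\leq H_n/K_n(\omega_n)$.
\end{itemize}
Hence $m(g)\leq\lambda(F_0\cap gF_0)+\sum_{n\geq1}T_n(g)$, where
\[
T_n(g)=\frac{2^{-n}H_n}{\#C_n}\sum_{c\in C_n}\Big(K_n(c)\,\lambda(gF_{n-1}\cap F_{n-1}c)+\frac{\lambda(g^{-1}F_{n-1}\cap F_{n-1}c)}{K_n(c)}\Big).
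\]
The first term in the parentheses is at most $n/b_n$. It vanishes unless $g\in F_{n-1}cF_{n-1}$, which happens for at most one $c$. The second term is at most $b_n\lambda(F_{n-1})^2$, and it too is non-zero for at most one $c$. By \eqref{eq:cardinality}, $T_n\leq2^{-n}$. Each $T_n$ has compact support, so the claim follows.

For $f\in\Ell^0(X,\mu)$, put
\[
\norm f=\sup_{g\in G}\int_{X_0}\rho(g)|f|\,\ud\mu .
\]
If $\xi\in X_n$, then $\gamma x_n(\xi)\in F_0$ for some $\gamma\in\Gamma$, and then $\gamma\xi\in X_0$. Thus countably many translates of $X_0$ cover $X$, and $\norm f=0$ only if $f=0$. The functional $\norm\cdot$ is an invariant function norm with the Fatou property, so the functions of finite norm form a Banach lattice. Let $E$ be its order continuous part. This is the closed invariant ideal of all $f$ for which $|f|\geq f_k\downarrow0$ implies $\norm{f_k}\to0$.

We show that $u\in E$, so that $E\neq0$. We have $\norm u=\sup m<\infty$. Let $u\geq f_k\downarrow0$ and $\varepsilon>0$, and choose $n$ such that $m\leq\varepsilon$ outside $F_{n-1}$. For $g\in F_{n-1}$ and $\xi\in X_0$ we have $a(g,\xi)\leq H_{n+1}$. Therefore $\norm{f_k}\leq\max(\varepsilon,H_{n+1}\int f_k\,\ud\mu)$, and hence $\norm{f_k}\to0$.

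As an order continuous function space over a standard $\sigma$-finite space, $E$ is separable, and its functionals are given by integration against measurable functions. By Fubini's theorem, the orbit maps $g\mapsto\rho(g)f$ are weakly Borel, and hence Borel. Thus $\rho$ is a Borel homomorphism into the Polish group of linear isometries of $E$, and so it is strongly continuous \cite[Theorem~9.10]{Kechris}. Ideals of $E$ are ideals of $\Ell^0(X,\mu)$, and Proposition~\ref{prop:obstruction} completes the proof.
\end{proof}

\subsection{Discrete groups and mixed norm spaces}\label{subsec:mixed}

For discrete groups, we can arrange that $a$ is a power of the Radon--Nikodym cocycle of a factor of $X$. The invariant norm is then a classical one.

\begin{theorem}\label{thm:mixed}
Let $G$ be a countably infinite discrete group. Let $1\leq p,q<\infty$ with $p\neq q$, and let $1/r=|1/p-1/q|$. Let $w$ be a weight with $\sum_{g\in G}w(g)^{-r}=\infty$, for example $w=1$. Then $G$ has an isometric positive representation on $\Ell^q([0,1];\Ell^p[0,1])$ such that no non-zero invariant ideal has a disintegration of growth $O(w)$.
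\end{theorem}

\begin{proof}
At stage $n$, apply Lemma~\ref{lem:net} with $U=F_{n-1}$. The sets $F_{n-1}g_j^{-1}$ are pairwise disjoint, so we can choose $C_n$ among the $g_j^{-1}\neq e$ such that
\[
s_n:=\sum_{c\in C_n}w(c)^{-r}\geq\max\big(2,(n/b_n)^r\big).
\]
For $c\in C_n$, put $t_n(c)=w(c)^{-r}/s_n$ and $K_n(c)=t_n(c)^{1/p-1/q}$. Then $t_n(c)\leq1/2$ and $\max(K_n(c),K_n(c)^{-1})=s_n^{1/r}w(c)$. Since $\delta_n(c)\geq1$, condition \eqref{eq:large} holds. By Proposition~\ref{prop:obstruction}, it suffices to find an ideal of $\Ell^0(X,\mu)$ with an invariant norm that is lattice isometric to $\Ell^q([0,1];\Ell^p[0,1])$.

Let $Y_n=F_n\times\prod_{m>n}\overline C_m$. Include $Y_{n-1}$ in $Y_n$ by $(x,c_n,c_{n+1},\dots)\mapsto(xc_n,c_{n+1},\dots)$, and let $G$ act on $Y=\bigcup_nY_n$ in the same way as on $X$. The maps
\[
X_n\to Y_n,\qquad(x,y,\omega)\mapsto\big(x,(\omega_m^{y_m})_{m>n}\big),
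\]
combine to an equivariant Borel map $\pi\colon X\to Y$.

The law $\kappa_m$ of $\omega_m^{y_m}$ is given by $\kappa_m(e)=1/2$ and $\kappa_m(c)=t_m(c)/2$ for $c\in C_m$. Define $\tau_n$ on $F_n$ by $h_n=\tau_n^{1/p-1/q}$. Then \eqref{eq:h} reads $\tau_n(xc)=2\kappa_n(c)\tau_{n-1}(x)$. The measures $2^{-n}\tau_n\lambda\times\prod_{m>n}\kappa_m$ on the $Y_n$ are therefore compatible, and they define a non-atomic $\sigma$-finite measure $\eta$ on $Y$. This measure is quasi-invariant. At a point of $Y_n$ with first coordinate $x\in gF_n$, the derivative $R_g=\ud g_*\eta/\ud\eta$ equals $\tau_n(g^{-1}x)/\tau_n(x)$. Thus
\begin{equation}\label{eq:RN}
a(g,\xi)=R_g(\pi\xi)^{1/q-1/p}.
\end{equation}

The image of $\mu|_{X_n}$ under $\pi$ is $\tau_n^{-1}\eta|_{Y_n}$. Hence there is an essentially unique decomposition $\mu=\int_Y\mu^\zeta\,\ud\eta(\zeta)$ into non-zero $\sigma$-finite measures $\mu^\zeta$ on the sets $\pi^{-1}(\{\zeta\})$. Let $E$ be the ideal of $\Ell^0(X,\mu)$ on which
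\[
\norm f=\Big(\int_Y\norm f_{\Ell^p(\mu^\zeta)}^q\,\ud\eta(\zeta)\Big)^{1/q}
\]
is finite. The invariance of $\mu$ and the uniqueness of the decomposition give $\mu^\zeta=R_g(\zeta)\,g_*\mu^{g^{-1}\zeta}$ almost everywhere. Together with \eqref{eq:RN}, this yields
\[
\norm{\rho(g)f}_{\Ell^p(\mu^\zeta)}=R_g(\zeta)^{1/q}\,\norm f_{\Ell^p(\mu^{g^{-1}\zeta})}.
\]
Integrating the $q$-th powers, we see that $\rho$ is isometric on $E$.

It remains to identify $E$. Almost every $\zeta=(x,c_{n+1},\dots)\in Y_n$ has $c_m=e$ for infinitely many $m$. Under the normalized restriction of $\mu^\zeta$ to $X_n$, the corresponding coordinates $\omega_m$ are independent with laws $t_m\leq1/2$. Hence almost all $\mu^\zeta$ are non-atomic. We use Rohlin's theorem \cite[\S4]{Rohlin}: a factor map of standard probability spaces with non-atomic conditional measures is isomorphic to the projection of a product with $[0,1]$. After passing to equivalent probability measures, this identifies $\pi$ with a coordinate projection $[0,1]^2\to[0,1]$. A multiplication operator absorbs the densities, so $E$ is lattice isometric to $\Ell^q([0,1];\Ell^p[0,1])$.
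\end{proof}

The space in Theorem~\ref{thm:mixed} is $\min(p,q)$-convex and $\max(p,q)$-concave. By Theorem~\ref{thm:sharp}, the divergence of $\sum_gw(g)^{-r}$ is therefore also necessary for the conclusion.

\section{Perspective}\label{sec:perspective}

The unitary theorem makes two assertions: a representation splits into indecomposable pieces, and these pieces are again unitary. In the ordered setting the two separate. The first holds on all separable Banach lattices, in the sense of Definition~\ref{def:disintegration}. The second holds in that generality only for compact groups. For the other groups, its failure is measured by the gap $1/p-1/q$ between convexity and concavity.

Two questions remain. First, for non-discrete $G$ we have not determined which weights suffice if only a dense invariant ideal is to be disintegrated. Nor do we claim that the lattice in Theorem~\ref{thm:total} can be made uniformly convex. The numbers $\delta_n(c)$ can be very small in a semisimple Lie group, which suggests that the decay of matrix coefficients enters here. Second, separability was used to find a strictly positive functional and to control null sets. For non-separable lattices, condition (2) of Definition~\ref{def:disintegration} would first need a suitable replacement.

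\end{document}
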